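\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,enumitem}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{The complexity of Greene--Kleitman partitions\\ through rewiring in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Greene--Kleitman partition of a finite poset records the largest size of a union of $k$ chains, for every $k$. For the intersection of two linear orders it is the Robinson--Schensted shape. Each part can be found in almost linear time by minimum-cost flow, so the whole partition costs roughly one flow computation per distinct part. In this paper, we show that this cost is optimal in every fixed dimension $d\geq3$, assuming the directed $k$-Cycle Hypothesis. In particular, the complexity is $n^{3/2\pm o(1)}$ for $n$ points in $\R^d$, and $n^{2\pm o(1)}$ for $n$ weighted points.

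The proof has two ingredients. A \emph{switchboard} turns many reachability queries into the differences between consecutive parts of a single partition. \emph{Rewiring} realizes layered graphs in the dominance order on $\R^3$ with logarithmic overhead. As further applications of the switchboard, we obtain a tight $n^{5/2}$ bound for combinatorial algorithms on dense posets, and we show that finding the optimal $k$-assignments of a bipartite graph for all $k$ is at least as hard as all-pairs shortest paths.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Robinson--Schensted correspondence attaches a partition to every permutation. Greene \cite{Gre74} showed that the sum of its first $k$ parts is the largest size of a union of $k$ increasing subsequences. Work of Greene and Kleitman \cite{GK76}, Greene \cite{Gre76} and Fomin \cite{Fom78} extended this to every finite poset $P$. If $c_k(P)$ is the largest size of a union of $k$ chains, then the differences
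\begin{equation}\label{eq:lambda}
\lambda_k(P)=c_k(P)-c_{k-1}(P)
\end{equation}
form a partition, and its conjugate describes unions of antichains in the same way. This is the \emph{Greene--Kleitman partition} of $P$. It is also the Jordan type of a generic nilpotent matrix supported on $P$ \cite{Gan81}. See \cite{BF01} for a survey.

Algorithms for these numbers have a long history. For a permutation of length $n$, the methods of Felsner and Wernisch \cite{FW98} and Tiskin \cite{Tis22} give the whole partition in time $n^{3/2}$ up to a logarithmic factor, which Tiskin removed. For an arbitrary poset, Frank \cite{Fra80} expressed $c_k(P)$ as a minimum-cost flow. Such flows can now be computed in almost linear time \cite{CKLPPS22,BCK23}. Hence, for a poset presented by an acyclic digraph of size $m$, a partition with $D$ distinct parts can be found in time
\begin{equation}\label{eq:upper}
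m^{1+o(1)}\,D .
\end{equation}
Since $D\leq\sqrt{2n}$, this is at most $n^{3/2+o(1)}$ for the dominance order on $n$ points in $\R^d$, for every fixed $d$.

Successive shortest path algorithms produce all the numbers $c_k(P)$ in one run, whereas the almost linear algorithms produce only one. Our main focus is the question this leaves open: can the factor $D$ in \eqref{eq:upper} be removed, or at least reduced by a polynomial amount? We know of no earlier superlinear lower bound, conditional or not, for the partition in any fixed dimension.

We answer the question negatively in every dimension $d\geq 3$, under the directed $k$-Cycle Hypothesis of fine-grained complexity. For every $0<\beta\leq 1/2$, the partition of an intersection of three linear orders on $n$ elements, promised to have at most $n^\beta$ distinct parts, has complexity
\begin{equation}\label{eq:main}
n^{1+\beta\pm o(1)} .
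\end{equation}
For weighted points the same holds for all $0<\beta\leq1$. (See \cref{thm:main,cor:tight}.)

The proof rests on an exact formula. Given a layered graph with sources $s_1,\ldots,s_q$ and sinks $t_1,\ldots,t_q$, we construct a poset $P$ of dimension at most three such that
\begin{equation}\label{eq:read}
\lambda_{2i-1}(P)-\lambda_{2i}(P)=
\begin{cases}2&\text{if $t_i$ is reachable from $s_i$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The two devices behind \eqref{eq:read} have relatives in lower bounds for partially dynamic graph problems. Graded path lengths are used there to schedule queries \cite{RZ11}, and private partners are used to retire the vertices of earlier queries \cite{AV14,Dah16}. Here there are no updates, and the index $k$ plays the role of time. A result in a similar spirit, for hop-bounded shortest paths, is due to Kociumaka and Polak \cite{KP23}.

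Our lower bounds are reductions, so they are conditional on the stated hypotheses. They do not cover dimension two, that is, the Robinson--Schensted shape itself.

This article is organized as follows. In \cref{sec:prelim}, we fix notation, state the hypotheses, and derive \eqref{eq:upper}. In \cref{sec:switch}, we define the switchboard and compute its partition. In \cref{sec:rewire}, we realize layered graphs in $\R^3$. In \cref{sec:lower}, we prove \eqref{eq:main} and give the applications to dense posets and to assignments.

\section{Preliminaries on posets, partitions, and flows}\label{sec:prelim}

We work on a word RAM with words of logarithmic length. All weights are integers of polynomial size, and $\tO$ hides polylogarithmic factors. Our reductions are deterministic. They apply equally to bounded-error randomized algorithms, after the usual amplification.

\subsection{Weighted posets and dimension}

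\begin{definition}
A \emph{weighted poset} is a finite poset $P$ with a weight function $\wt\colon P\to\mathbb{Z}_{>0}$. We write $c_k(P)$ for the largest total weight of a union of $k$ possibly empty chains, with each element counted once, and we define $\lambda(P)$ by \eqref{eq:lambda}. The \emph{inflation} of $P$ is the unweighted poset obtained by substituting a chain of $\wt(u)$ elements for each $u\in P$.
\end{definition}

Chains of the inflation project to chains of $P$, and chains of $P$ lift to chains of the inflation. So the two posets have the same numbers $c_k$. By \cite{Gre76}, $\lambda(P)$ is therefore a partition of the total weight $W$. If it has $D$ distinct parts, then $D(D+1)/2\leq W$.

The \emph{dominance order} on $\R^d$ is given by $u\leq v$ if $u_a\leq v_a$ for every coordinate $a$. A poset has \emph{dimension at most $d$} if it is the intersection of $d$ linear orders, and we always take these orders as part of the input. Recording the positions of an element in the $d$ orders represents it as a point of $\R^d$.

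\begin{lemma}\label{lem:dimension}
Let $d\geq2$.
\begin{enumerate}[label=(\roman*)]
\item A finite subset of $\R^d$ with the dominance order has dimension at most $d$.
\item Inflation preserves the property of having dimension at most $d$.
\item So does adding new elements of weight $1$ that are incomparable to all other elements. This only appends parts equal to $1$ to the partition.
\end{enumerate}
In each case the linear orders can be written down in nearly linear time.
\end{lemma}

\begin{proof}
For (i), take the $d$ lexicographic orders that begin with the $d$ different coordinates. For (ii), replace each element by the same run of consecutive elements in every order. For (iii), list the new elements at the beginning of the first order, and in reverse at the end of the others. A new element uses up a whole chain and contributes $1$, which gives the claim about the partition.
\end{proof}

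\subsection{The upper bound}

The following consequence of known results is included for comparison with the lower bounds. We use the theorem of \cite{BCK23}: a minimum-cost flow in a network with $m$ arcs and polynomially bounded integer data can be computed deterministically in time $m^{1+o(1)}$.

\begin{proposition}\label{prop:upper}
Let $P$ be a weighted poset on $n$ elements such that $\lambda(P)$ has $D$ distinct parts.
\begin{enumerate}[label=(\roman*)]
\item Suppose $P$ is a set of vertices of a given acyclic digraph, ordered by reachability, and the digraph has $m$ vertices and arcs in total. Then $\lambda(P)$ can be computed in time $m^{1+o(1)}D$.
\item If $P$ has dimension at most $d$, for fixed $d$, then $\lambda(P)$ can be computed in time $n^{1+o(1)}D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use a version of the network of \cite{Fra80}. Split each vertex $v$ into $v^-$ and $v^+$, joined by an arc $v^-\to v^+$. If $v\in P$, add a parallel arc of capacity $1$ and cost $-\wt(v)$. Replace each arc $u\to v$ by $u^+\to v^-$. Join a source to every $v^-$, join every $v^+$ to a sink, and join the source to the sink. All arcs other than the parallel ones have capacity $n$ and cost $0$.

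For $k\leq n$, an integral flow of value $k$ decomposes into $k$ paths, and the minimum cost is $-c_k(P)$. Thus two flow computations give any one part $\lambda_k$. Since $\lambda$ is weakly decreasing, binary search finds the end of each run of equal parts. In total we need $O(D\log n)$ flow computations.

(ii) Represent $P$ in $\{1,\ldots,n\}^d$ with distinct values in each coordinate. As in a range tree, call a product of dyadic intervals a \emph{box}. Draw an arc from each point to the $O(\log^dn)$ boxes containing it. For each point $v$, write the set of lattice points strictly below $v$ in every coordinate as a union of $O(\log^dn)$ boxes, and draw an arc from each of them to $v$. This digraph is acyclic, has size $\tO(n)$, and induces the order of $P$. Now apply (i).
\end{proof}

\subsection{Hardness assumptions}

\begin{definition}[$k$-Cycle Hypothesis {\cite{AHRVW19}}]
For every $\varepsilon>0$ there is a constant $k$ such that no algorithm decides in time $O(m^{2-\varepsilon})$ whether a digraph with $m$ arcs has a directed cycle of length $k$.
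\end{definition}

The known algorithms for this problem have exponents tending to $2$ as $k$ grows, even with fast matrix multiplication \cite{YZ04}. Lincoln, Vassilevska Williams and Williams \cite{LVW18} reduced clique detection to it, which gives further evidence for the hypothesis.

In \cref{sec:dense,sec:assign} we also use two results of Vassilevska Williams and Williams \cite{VW18}. Call a running time \emph{truly subcubic} if it is $O(n^{3-\varepsilon})$ for some $\varepsilon>0$. First, a truly subcubic algorithm for detecting a triangle of negative weight in an $n$-vertex graph gives a truly subcubic algorithm for all-pairs shortest paths. Second, a truly subcubic combinatorial algorithm for triangle detection gives one for Boolean matrix multiplication. As usual, \emph{combinatorial} is the informal term for algorithms that avoid fast matrix multiplication.

\section{Switchboards}\label{sec:switch}

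\subsection{Layered graphs and their models}

\begin{definition}
A \emph{layered graph} of height $h$ is a digraph whose vertex set is divided into layers $V_0,\ldots,V_h$, with every arc going from some $V_{r-1}$ to $V_r$. Sets $A\subseteq V_0$ and $B\subseteq V_h$ of the same size $k$ are \emph{linked} if there are $k$ vertex-disjoint paths from $A$ to $B$. The \emph{$\ell$-subdivision} of a layered graph replaces every arc by a path with $\ell$ arcs.
\end{definition}

The $\ell$-subdivision is a layered graph of height $h\ell$. It has the same first and last layers, and the same linked pairs of sets.

\begin{definition}\label{def:model}
A \emph{model} of a layered graph is a partial order on its vertices such that:
\begin{enumerate}[label=(\roman*)]
\item if $u<v$, then $u$ lies in an earlier layer than $v$;
\item if $u\in V_{r-1}$ and $v\in V_r$, then $u<v$ if and only if $u\to v$ is an arc.
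\end{enumerate}
\end{definition}

\begin{remark}
A model may have comparabilities between nonconsecutive layers that do not come from paths. This freedom is what will let us work in low dimension.
\end{remark}

\begin{definition}[Switchboard]\label{def:switch}
Let $G$ be a layered graph of height $h\geq2$, with first layer $\{s_1,\ldots,s_q\}$ and last layer $\{t_1,\ldots,t_q\}$. Set $a_{2i-1}=s_i$ and $b_{2i-1}=t_i$. The \emph{switchboard} $\widehat G$ is obtained as follows. For each $i$, add a vertex $a_{2i}$ to the first layer and a vertex $b_{2i}$ to the last layer. Then add two \emph{private paths} with $h$ arcs and new interior vertices,
\[
a_{2i-1}\rightsquigarrow b_{2i}\qquad\text{and}\qquad a_{2i}\rightsquigarrow b_{2i-1}.
\]
Put $\delta_{2i}=0$. Put $\delta_{2i-1}=0$ if $t_i$ is reachable from $s_i$ in $G$, and $\delta_{2i-1}=1$ otherwise.
\end{definition}

\begin{lemma}\label{lem:linked}
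For $1\leq k\leq 2q$, the sets $\{a_1,\ldots,a_k\}$ and $\{b_1,\ldots,b_k\}$ are linked in $\widehat G$ if and only if $\delta_k=0$. If $k$ is odd, then $\{a_1,\ldots,a_k\}$ is always linked to $\{b_1,\ldots,b_{k-1},b_{k+1}\}$.
\end{lemma}

\begin{proof}
The private paths prove the first statement for even $k$. They also prove the second statement.

Let $k=2i-1$, and suppose the two sets are linked. For $j<i$, the only sink reachable from $a_{2j}$ is $b_{2j-1}$, and the only source that reaches $b_{2j}$ is $a_{2j-1}$. So the first $2i-2$ sources are joined to the first $2i-2$ sinks, and the remaining path joins $s_i$ to $t_i$. Every path from $s_i$ to $t_i$ lies in $G$, so $\delta_k=0$.

Conversely, a path from $s_i$ to $t_i$ in $G$ is disjoint from the first $2i-2$ private paths. Together they link the two sets.
\end{proof}

\subsection{The partition of a switchboard}

\begin{theorem}\label{thm:switch}
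Let $P$ be any model of the $\ell$-subdivision of $\widehat G$, and let $H=h\ell$. Set
\[
\wt(a_j)=\wt(b_j)=2q+1-j\qquad(1\leq j\leq 2q),
\]
and give all other elements weight $1$. Then, for $0\leq k\leq 2q$ and with $\delta_0=0$,
\begin{equation}\label{eq:ck}
c_k(P)=k(H-1)+2\sum_{j=1}^k(2q+1-j)-\delta_k .
\end{equation}
Consequently \eqref{eq:read} holds for $1\leq i\leq q$, and $\lambda(P)$ has at most $2q+H+2$ distinct parts.
\end{theorem}

\begin{proof}
Let $C_k$ be the right hand side of \eqref{eq:ck} without the term $-\delta_k$. Each layer is an antichain, so a union of $k$ chains meets it in at most $k$ elements. There are $H-1$ interior layers, so $c_k(P)\leq C_k$.

Suppose that a union of $k$ chains has weight $C_k$. Then it has exactly $k$ elements in every layer. The weights in the first layer are distinct, as are those in the last, so the union contains $a_1,\ldots,a_k$ and $b_1,\ldots,b_k$. Moreover, the chains are disjoint and each of them meets every layer. By \cref{def:model}, they are paths in the subdivided graph. Conversely, $k$ disjoint paths linking these two sets have total weight $C_k$. By \cref{lem:linked}, $c_k(P)=C_k$ if and only if $\delta_k=0$.

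For odd $k$, the second statement of \cref{lem:linked} gives $k$ chains of total weight $C_k-1$. This proves \eqref{eq:ck}.

Taking differences, we get
\begin{align*}
\lambda_{2i-1}(P)&=H-1+2(2q+2-2i)-\delta_{2i-1},\\
\lambda_{2i}(P)&=H-1+2(2q+1-2i)+\delta_{2i-1},
\end{align*}
which gives \eqref{eq:read}. Finally, $\lambda_{2q}(P)\leq H+2$, so the later parts take at most $H+2$ different values.
\end{proof}

\begin{example}
Let $q=1$, $h=2$ and $\ell=1$. Let $G$ have one middle vertex $g$, with an arc $s_1\to g$. The switchboard adds private paths $a_1\to u\to b_2$ and $a_2\to v\to b_1$. The vertices $a_1$ and $b_1$ have weight $2$, and the other five have weight $1$.

If $G$ also has the arc $g\to t_1$, then $a_1<g<b_1$ is a chain of weight $5$, and $\lambda(P)=(5,3,1)$. Otherwise the heaviest chain has weight $4$, and $\lambda(P)=(4,4,1)$. In both cases the two private paths attain $c_2(P)=8$.
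\end{example}

\section{Rewiring in the dominance order on $\R^3$}\label{sec:rewire}

An antichain in the plane comes with a left-to-right order, and a perfect matching between two consecutive layers must preserve that order. In this section we show that a third coordinate allows any reordering within logarithmically many layers. Points of $\R^3$ are written $(x,y,z)$, and $[\,\cdot\,]$ denotes the indicator of a condition.

\subsection{Rows and steps}

\begin{definition}
A list of points $p_i=(x_i,y_i,z_i)$, $1\leq i\leq r$, is a \emph{row} if $x_1<\cdots<x_r$ and $y_1>\cdots>y_r$. A \emph{step} replaces a list $(p_i)$ by a list $(p'_i)$ such that
\[
p_i<p'_i\ \text{ for all } i,\qquad\text{and}\qquad p_i\not\leq p'_j\ \text{ for all } i\neq j .
\]
\end{definition}

A row is an antichain. So is the list produced by a step, because $p'_i\leq p'_j$ implies $p_i\leq p'_j$.

\begin{lemma}[Resetting]\label{lem:reset}
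Suppose that two of the coordinates order a list strictly and in opposite ways. Then increasing the third coordinate of each point by an arbitrary positive amount is a step.
\end{lemma}

\begin{proof}
For $i\neq j$, one of the two unchanged coordinates is larger at $p_i$ than at $p'_j$.
\end{proof}

\begin{lemma}[Stable splitting]\label{lem:split}
Let $(p_1,\ldots,p_r)$ be a row and let $B\subseteq\{1,\ldots,r\}$. In six steps we can reach a list with integer coordinates that forms a row in the following order: first the indices outside $B$ in increasing order, then the indices in $B$ in increasing order.
\end{lemma}

\begin{proof}
Each step changes one coordinate. Below, $X$ and $Z$ are integers exceeding all current values of $x$ and $z$, respectively, at the moment they are introduced.
\begin{enumerate}
\item Reset $z$ to larger values that increase with $i$.
\item Reset $x$ to $x_i=X+2i$.
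\item Reset $z$ to $z_i=Z+i+3r[i\notin B]$.
\item Replace $x_i$ by $X+2i+1+2r[i\in B]$.
\item Replace $z_i$ by $Z+2r+1-i+3r[i\notin B]$.
\item Reset $y$ to larger integer values that decrease as $x$ increases.
\end{enumerate}
Moves 1 and 3 are steps by \cref{lem:reset}, applied to $x$ and $y$. Move 2 is a step by the same lemma, applied to $y$ and $z$.

Move 4 increases every $x_i$. Suppose that $p_i\leq p'_j$ with $i\neq j$. The $y$-coordinate forces $i>j$. The $z$-coordinate then forces $i\in B$ and $j\notin B$. But then $x'_j=X+2j+1<X+2i=x_i$, a contradiction.

Move 5 increases every $z_i$, since $2r+1-i>i$. Suppose that $p_i\leq p'_j$ with $i\neq j$. Again $i>j$. Now the $x$-coordinate forces $i\notin B$ and $j\in B$. But then $z'_j\leq Z+2r<z_i$, a contradiction.

After move 5, the coordinate $x$ increases along the order in the statement, and $z$ decreases along it. So move 6 is a step by \cref{lem:reset}, and it produces the required row.
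\end{proof}

\begin{example}
For $r=3$ and $B=\{1\}$, the last three moves are as follows, with $X=Z=0$.
\[
\begin{array}{c|ccc}
\text{after move}&p_1&p_2&p_3\\ \hline
3&(2,3,1)&(4,2,11)&(6,1,12)\\
4&(9,3,1)&(5,2,11)&(7,1,12)\\
5&(9,3,6)&(5,2,14)&(7,1,13)\\
6&(9,4,6)&(5,6,14)&(7,5,13)
\end{array}
\]
Among the points of the previous line, each point dominates only the one in its own column. The last line is a row in the order $p_2,p_3,p_1$.
\end{example}

\subsection{Realizing a layered graph}

\begin{theorem}[Rewiring]\label{thm:rewire}
Let $\Gamma$ be a layered graph with $M\geq2$ arcs, in which every vertex outside the first layer has an incoming arc. Set $L=\lceil\log_2M\rceil$ and $\ell=6L+2$. Then the $\ell$-subdivision of $\Gamma$ has a model of dimension at most three. It can be constructed in time nearly linear in the size of $\Gamma$.
\end{theorem}

\begin{proof}
Place the first layer at the points $(j,-j,0)$. Suppose inductively that a layer $V_{r-1}$ has been placed as a row with integer coordinates. We add $\ell$ further layers of points, in three stages.

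\emph{Fanning out.} If a vertex at $(x,y,z)$ has $g$ outgoing arcs, represent them by the points
\[
\Big(x+\frac{e}{M+1},\ y+1-\frac{e}{M+1},\ z\Big),\qquad 1\leq e\leq g .
\]
The $x$-coordinates of the old row are distinct integers, and so are its $y$-coordinates. Hence the new points form a row, and each of them dominates exactly one old point, namely the tail of its arc.

\emph{Sorting.} The layer $V_r$ has at most $M$ vertices, so we may label them by distinct strings of $L$ bits. Apply \cref{lem:split} once for each bit, from the least significant to the most significant. Each time, let $B$ consist of the arcs whose head has that bit equal to $1$. This is radix sort. After $6L$ steps we have a row with integer coordinates in which the arcs with a common head are consecutive.

\emph{Fanning in.} Let $Z$ be an integer exceeding all current $z$-coordinates. If the arcs into $v\in V_r$ occupy positions $a,\ldots,b$ of the row, place $v$ at $(x_b,y_a,Z)$. This point dominates exactly those arcs. The vertices of $V_r$ now form a row with integer coordinates, so the induction continues.

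Each arc of $\Gamma$ has become a path with $1+6L+1=\ell$ arcs. Every layer of points is an antichain, and the comparabilities from each layer to the next are exactly the arcs of the subdivision.

It remains to check \cref{def:model}(i). Suppose that $u\leq v$, where $u$ lies in a later layer than $v$. Every point outside the first layer strictly dominates a point of the preceding layer. So there is a point $u'<u$ in the layer of $v$. Then $u'<v$, which is impossible in an antichain. The same argument shows that points in different layers are distinct.

Finally, each reset can use the next available integers. All coordinates are then rational numbers of polynomial size with denominator dividing $M+1$. Each new layer takes time linear in its size, apart from sorting. We conclude by \cref{lem:dimension}(i).
\end{proof}

\begin{corollary}\label{cor:instance}
Let $G$ be as in \cref{def:switch}, with constant height, at most $m$ arcs, $O(m)$ vertices, and $q\leq m$. In time $\tO(m)$ one can construct a weighted poset $P$ of dimension at most three that satisfies \eqref{eq:read}. It has $O(m\log m)$ elements, weights at most $2q$, and total weight $O(m\log m+q^2)$. Its partition has at most $2q+O(\log m)$ distinct parts.
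\end{corollary}

\begin{proof}
Delete the interior vertices of $G$ that cannot be reached from the first layer. This does not change any $\delta_k$. The switchboard then has $O(m)$ arcs. Every vertex outside its first layer has an incoming arc; for the last layer, the private paths provide one. Apply \cref{thm:rewire} to $\widehat G$, and then apply \cref{thm:switch}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Posets of fixed dimension}

\begin{theorem}\label{thm:main}
Let $0<\varepsilon<\beta$, and suppose that one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item We have $\beta\leq1/2$, and some algorithm computes $\lambda(P)$ in time $O(n^{1+\beta-\varepsilon})$ for all unweighted $n$-element posets of dimension at most three for which $\lambda(P)$ has at most $n^\beta$ distinct parts.
\item We have $\beta\leq1$, and some algorithm does the same for weighted posets with weights at most $n$.
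\end{enumerate}
Then, for every constant $k\geq3$, directed $k$-cycles in digraphs with $m$ arcs can be detected in time $\tO(m^{2-\varepsilon})$. In particular, the $k$-Cycle Hypothesis is false.
\end{theorem}

\begin{proof}
Discard isolated vertices, so that there are at most $2m$ vertices. We use color-coding \cite{AYZ95}. In nearly linear time it gives $O(\log m)$ colorings of the vertices by $\mathbb{Z}/k\mathbb{Z}$ such that every directed $k$-cycle has the consecutive colors $0,1,\ldots,k-1$ in at least one of them. Fix one coloring, with color classes $V_0,\ldots,V_{k-1}$. Keep only the arcs that increase the color by one. Every closed walk of length $k$ is now a cycle, and it meets $V_0$.

Divide $V_0$ into $O(m^{1-\beta})$ groups of size at most $\lceil m^\beta\rceil$. For a group $\{v_1,\ldots,v_q\}$, form the layered graph $G$ with layers
\[
\{s_1,\ldots,s_q\},\quad V_1,\quad\ldots,\quad V_{k-1},\quad\{t_1,\ldots,t_q\}.
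\]
Here $s_i$ inherits the arcs leaving $v_i$, and $t_i$ inherits the arcs entering $v_i$. Then $v_i$ lies on a $k$-cycle of the retained digraph if and only if $t_i$ is reachable from $s_i$.

Let $P$ be the poset given by \cref{cor:instance}. In case (i), replace it by its inflation, which has $O(m\log m)$ elements because $q^2=O(m)$. In both cases, use \cref{lem:dimension}(iii) to pad the poset to exactly $n=\lceil m\log^2m\rceil$ elements, which is possible for large $m$. Neither operation changes the first $2q$ parts. For large $m$, the weights are at most $2q\leq n$, and the number of distinct parts is at most $2q+O(\log m)\leq n^\beta$.

One call to the assumed algorithm therefore gives $\lambda(P)$. By \eqref{eq:read}, it tells us which vertices of the group lie on a $k$-cycle. Each group takes time $\tO(m^{1+\beta-\varepsilon})$, including the construction of $P$. Summing over groups and colorings gives $\tO(m^{2-\varepsilon})$. Since $\varepsilon$ does not depend on $k$, the hypothesis fails.
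\end{proof}

Combining \cref{thm:main} with \cref{prop:upper}, we obtain matching bounds.

\begin{corollary}\label{cor:tight}
Assume the $k$-Cycle Hypothesis, and fix $d\geq3$. For each problem below, the stated exponent is attained up to a factor $n^{o(1)}$ and cannot be lowered by any positive constant.
\begin{enumerate}[label=(\roman*)]
\item Computing $\lambda(P)$ for $n$ points in $\R^d$ has exponent $3/2$.
\item Computing $\lambda(P)$ for $n$ weighted points in $\R^d$ has exponent $2$.
\item If $\lambda(P)$ is promised to have at most $n^\beta$ distinct parts, the exponent is $1+\beta$. This holds for $0<\beta\leq1/2$ without weights, and for $0<\beta\leq1$ with weights.
\end{enumerate}
\end{corollary}

\begin{remark}
The proof of \cref{thm:main} only uses whether $\lambda_{2i-1}(P)=\lambda_{2i}(P)$ for all $i\leq q$. So the lower bounds already hold for this decision problem, with $q$ part of the input. By contrast, any single part can be computed in time $n^{1+o(1)}$.
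\end{remark}

\subsection{Dense posets}\label{sec:dense}

For an arbitrary poset on $n$ elements, given by its comparability matrix, \cref{prop:upper} gives time $n^{5/2+o(1)}$.

\begin{theorem}\label{thm:dense}
Suppose that $\lambda(P)$ can be computed from the comparability matrix in time $O(n^{5/2-\varepsilon})$, where $0<\varepsilon\leq1/2$. Then triangles in $n$-vertex graphs can be detected in time $O(n^{3-\varepsilon})$, by a combinatorial reduction. Hence a combinatorial algorithm of this speed would give a truly subcubic combinatorial algorithm for Boolean matrix multiplication.
\end{theorem}

\begin{proof}
Divide the vertex set $V$ into $O(\sqrt n)$ groups of size at most $\sqrt n$. For a group $\{v_1,\ldots,v_q\}$, let $G$ have four layers: a copy $\{s_i\}$ of the group, two copies of $V$, and another copy $\{t_i\}$ of the group. Join vertices in consecutive layers when the original vertices are adjacent. Then $t_i$ is reachable from $s_i$ if and only if $v_i$ lies in a triangle.

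Order $\widehat G$ by declaring $u<v$ if $u\to v$ is an arc, or if $v$ lies at least two layers after $u$. This relation is transitive, and it is a model of $\widehat G$. With the weights of \cref{thm:switch}, its inflation has $O(n+q^2)=O(n)$ elements, and its comparability matrix can be written in time $O(n^2)$. By \eqref{eq:read}, one call to the algorithm handles the group. The total time is $O(n^{3-\varepsilon})$.
\end{proof}

\begin{remark}
The restriction to combinatorial algorithms is necessary here. By \cite{Gan81}, $\lambda(P)$ is with high probability the Jordan type of a random matrix supported on $P$ over a large field. That Jordan type can be found in essentially matrix multiplication time \cite{Gie95}.
\end{remark}

\subsection{Assignments of every cardinality}\label{sec:assign}

For an edge-weighted bipartite graph, let $\alpha_k$ be the largest weight of a matching with exactly $k$ edges. This is the $k$-cardinality assignment problem \cite{DM97}. With $n$ vertices on each side, successive shortest paths give all the $\alpha_k$ in time $O(n^3)$, while a single $\alpha_k$ takes time $n^{2+o(1)}$ by \cite{BCK23}. The switchboard shows that the gap is as hard to close as it is for shortest paths.

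\begin{theorem}\label{thm:assign}
If the sequence $(\alpha_k)_{k}$ can be computed in truly subcubic time, then so can all-pairs shortest paths.
\end{theorem}

\begin{proof}
Let $u_{ij}$, $v_{jl}$ and $w_{li}$ be integers in $[0,M]$, for $1\leq i,j,l\leq n$. We show how to compute all the numbers
\[
\tau_i=\max_{j,l}\,(u_{ij}+v_{jl}+w_{li})
\]
from one such sequence. After negating and shifting edge weights, this detects negative triangles, so the theorem follows from \cite{VW18}.

The left vertices are $a_1,\ldots,a_{2n}$, $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$. The right vertices are $b_1,\ldots,b_{2n}$, $x'_1,\ldots,x'_n$ and $y'_1,\ldots,y'_n$. The edges
\[
a_{2i-1}b_{2i},\qquad a_{2i}b_{2i-1},\qquad x_jx'_j,\qquad y_ly'_l
\]
have \emph{base weight} $0$. The edges
\[
a_{2i-1}x'_j,\qquad x_jy'_l,\qquad y_lb_{2i-1}
\]
have base weights $u_{ij}$, $v_{jl}$ and $w_{li}$, respectively. Let $R=4nM+1$, which exceeds the base weight of every matching. Give $a_e$ and $b_e$ the \emph{bonus} $(2n+1-e)R$, and give every other vertex the bonus $(2n+1)R$. The weight of an edge is its base weight plus the bonuses of its two ends.

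Fix $i$, and let $k=2n+2i-1$. On each side there is a unique set of $k$ vertices with the largest total bonus. It consists of all vertices of types $x$ and $y$, together with the first $2i-1$ vertices $a_e$ on the left, or $b_e$ on the right. Any other choice loses at least $R$.

We describe the perfect matchings between these two sets. For $e<i$, the vertices $a_{2e}$ and $b_{2e}$ each have a single neighbor, which forces the edges $a_{2e}b_{2e-1}$ and $a_{2e-1}b_{2e}$. Next, $a_{2i-1}$ must be matched to some $x'_j$. Then $x_j$ must be matched to some $y'_l$, and $y_l$ must be matched to $b_{2i-1}$. Every remaining $x'$ can only be matched to its own copy, and then the same is true of every remaining $y'$. Conversely, every pair $(j,l)$ gives such a matching.

Therefore $\alpha_k$ equals the total bonus of the two sets plus $\tau_i$. The graph has $4n$ vertices on each side and is built in time $O(n^2)$.
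\end{proof}

We end with a question that our method does not reach. Let $P$ be an unweighted poset with a given linear extension. The partitions of the initial segments of the extension grow one cell at a time, and so they form a standard Young tableau \cite{Fom78,BF01}. \cref{cor:tight} bounds the cost of this tableau from below.

\begin{question}
For $n$ points in $\R^3$, can the whole tableau be computed in time $n^{3/2+o(1)}$? For $n$ points in the plane, where it is a Robinson--Schensted tableau, does a standard hypothesis rule out time $n^{1+o(1)}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AV14} A.~Abboud and V.~Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. \emph{FOCS} 2014.

\bibitem{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM} 42 (1995).

\bibitem{AHRVW19} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams, and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. \emph{ICALP} 2019.

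\bibitem{BCK23} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. \emph{FOCS} 2023.

\bibitem{BF01} T.~Britz and S.~Fomin. Finite posets and Ferrers shapes. \emph{Adv. Math.} 158 (2001).

\bibitem{CKLPPS22} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS} 2022.

\bibitem{Dah16} S.~Dahlgaard. On the hardness of partially dynamic graph problems and connections to diameter. \emph{ICALP} 2016.

\bibitem{DM97} M.~Dell'Amico and S.~Martello. The $k$-cardinality assignment problem. \emph{Discrete Appl. Math.} 76 (1997).

\bibitem{FW98} S.~Felsner and L.~Wernisch. Maximum $k$-chains in planar point sets: combinatorial structure and algorithms. \emph{SIAM J. Comput.} 28 (1998).

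\bibitem{Fom78} S.~V.~Fomin. Finite partially ordered sets and Young tableaux. \emph{Soviet Math. Dokl.} 19 (1978).

\bibitem{Fra80} A.~Frank. On chain and antichain families of a partially ordered set. \emph{J. Combin. Theory Ser. B} 29 (1980).

\bibitem{Gan81} E.~R.~Gansner. Acyclic digraphs, Young tableaux and nilpotent matrices. \emph{SIAM J. Algebraic Discrete Methods} 2 (1981).

\bibitem{Gie95} M.~Giesbrecht. Nearly optimal algorithms for canonical matrix forms. \emph{SIAM J. Comput.} 24 (1995).

\bibitem{Gre74} C.~Greene. An extension of Schensted's theorem. \emph{Adv. Math.} 14 (1974).

\bibitem{Gre76} C.~Greene. Some partitions associated with a partially ordered set. \emph{J. Combin. Theory Ser. A} 20 (1976).

\bibitem{GK76} C.~Greene and D.~J.~Kleitman. The structure of Sperner $k$-families. \emph{J. Combin. Theory Ser. A} 20 (1976).

\bibitem{KP23} T.~Kociumaka and A.~Polak. Bellman--Ford is optimal for shortest hop-bounded paths. \emph{ESA} 2023.

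\bibitem{LVW18} A.~Lincoln, V.~Vassilevska Williams, and R.~Williams. Tight hardness for shortest cycles and paths in sparse graphs. \emph{SODA} 2018.

\bibitem{RZ11} L.~Roditty and U.~Zwick. On dynamic shortest paths problems. \emph{Algorithmica} 61 (2011).

\bibitem{Tis22} A.~Tiskin. Fast RSK correspondence by doubling search. \emph{ESA} 2022.

\bibitem{VW18} V.~Vassilevska Williams and R.~R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM} 65 (2018).

\bibitem{YZ04} R.~Yuster and U.~Zwick. Detecting short directed cycles using rectangular matrix multiplication and dynamic programming. \emph{SODA} 2004.

\end{thebibliography}

\end{document}
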